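\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\n}{\mathfrak{n}}

\begin{document}

\title[Linear models for polynomial averages]{Linear models for polynomial multiple ergodic averages}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For an action of a nilpotent Lie group, we show that the limit of any
polynomial multiple ergodic average is a linear correlation of commuting
transformations, with the same number of terms. Hence polynomial multiple
recurrence in continuous time holds with a constant that is independent of the
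group and of the degrees. We also show that the known criterion for mean
convergence of weighted polynomial averages has no pointwise analogue: there is
a normal sequence which is a bad weight along every nonlinear polynomial, while
all normal sequences are good weights for linear iterates.
\end{abstract}

\maketitle

\section{introduction}

The multiple ergodic averages in Furstenberg's proof of Szemer\'edi's Theorem
have linear iterates. Their theory has since been carried over to polynomial
iterates and to nilpotent groups; see Host and Kra~\cite{HK}, Leibman~\cite{Lei}
and Walsh~\cite{W}. One way to pass from linear to polynomial iterates is to
write a polynomial orbit on a nilmanifold as a linear orbit on a larger one.
This is how Chu~\cite{C} extended the weighted theorem of Host and
Kra~\cite{HKw}. The linear object obtained in this way becomes more complicated
as the degrees grow. We show that, for flows, there is a linear model whose shape
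depends only on the number of terms.

\begin{theorem}\label{main0}
Let $G$ be a connected, simply connected nilpotent Lie group acting on a
probability space $(X,\mu)$, and let $g_1,\dots,g_k\colon\R\to G$ be polynomial
maps with $g_i(0)=\mathbf 1_G$. Then there exist a probability space
$(\Omega,P)$, commuting invertible measure preserving transformations
$S_1,\dots,S_k$ of $\Omega$, and a map $\pi\colon\Omega\to X$ with $\pi_*P=\mu$,
such that for all $f_0,\dots,f_k\in L^\infty(\mu)$ and every integer $n\neq0$,
\begin{equation}\label{model}
\lim_{U\to\infty}\frac1U\int_0^U\!\!\int f_0(x)\prod_{i=1}^k f_i(g_i(r)x)\,d\mu(x)\,dr
=\int f_0(\pi\omega)\prod_{i=1}^k f_i(\pi S_i^n\omega)\,dP(\omega).
\end{equation}
For almost every $\alpha>0$, the same holds when the average over $r\in[0,U]$
is replaced by the average over $r=\alpha,2\alpha,\dots,N\alpha$, with
$N\to\infty$.
\end{theorem}

In this article probability spaces are standard, and actions are jointly
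measurable and measure preserving. A map $g\colon\R^D\to G$ is
\emph{polynomial} if $\log g$ is a polynomial map to the Lie algebra of $G$. No
ergodicity is assumed, and the $g_i$ need not be independent or distinct.

\begin{remark}
The central question in this subject is the almost everywhere convergence of
polynomial multiple averages. It appears as the obstacle in \cite[Remark 1.2]{C}
and is known as the Furstenberg--Bergelson--Leibman conjecture. We do not settle
it. For recent progress, see \cite{KMPWW} (distinct degrees), \cite{S} (one
function, nilpotent groups) and \cite{O} (linear iterates, mixing systems). We
also do not prove Theorem~\ref{main0} for general actions of discrete nilpotent
groups.
\end{remark}

The left side of \eqref{model} is the same kind of quantity for all groups and
all degrees, and so is its lower bound.

\begin{corollary}\label{rec}
For every $k\geq1$ and $\delta>0$ there exists $c(k,\delta)>0$ with the
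following properties.
\begin{enumerate}
\item[(a)] In the setting of Theorem~\ref{main0}, if $\mu(A)\geq\delta$ then
$$
\lim_{U\to\infty}\frac1U\int_0^U\mu\bigl(A\cap g_1(r)^{-1}A\cap\dots\cap
g_k(r)^{-1}A\bigr)\,dr\geq c(k,\delta).
$$
\item[(b)] Let $(Y,\nu,(S^r))$ be a flow and $q$ a real polynomial with
$q(0)=0$. If $\nu(B)\mu(A)\geq\delta$, then the averages in {\rm(a)}, weighted
by $\nu(B\cap S^{-q(r)}B)$, have limit at least $c(k+1,\delta)$.
\item[(c)] Let $T_1,\dots,T_k$ be commuting invertible measure preserving
transformations of $(X,\mu)$, and let $p_1,\dots,p_k$ be real polynomials
vanishing at $0$. If $\mu(A)\geq\delta$, then for almost every $\alpha>0$,
$$
\liminf_{N\to\infty}\frac1N\sum_{n=1}^N\mu\bigl(A\cap T_1^{-[p_1(\alpha n)]}A
\cap\dots\cap T_k^{-[p_k(\alpha n)]}A\bigr)\geq c(k,2^{-k}\delta),
$$
where $[\,\cdot\,]$ denotes the nearest integer.
\end{enumerate}
\end{corollary}

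Positivity in (a) follows from Leibman's nilpotent Szemer\'edi
Theorem~\cite{Lei2}; see Bergelson, Leibman and Moreira~\cite{BLM} for the
passage to continuous time. That proof is an induction on the polynomials, and
its bound depends on them and on the group. Here $c(k,\delta)$ is just a constant
from the linear theorem of Furstenberg and Katznelson~\cite{FK}. Polynomial
patterns have been compared with linear ones before, for special families and one
transformation, by Frantzikinakis~\cite{Fr}, Kuca~\cite{K}, and Altman and
Sawhney~\cite{AS}. In those comparisons the linear pattern lives on the original
space. We change the space, and the map $\pi$ is not required to intertwine any
dynamics. Our starting point is Austin's theorem~\cite{A} on the invariance of
the limit joining, and the new step is to straighten that joining in the Lie
algebra.

\

Our second result concerns weights, and shows that the reduction to linear
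iterates fails pointwise. The criterion of \cite{C} says that if a bounded
sequence $(c_n)$ has convergent correlations with all nilsequences, then the
averages
\begin{equation}\label{weighted}
\frac1N\sum_{n=1}^N c_n\,f_1(T^{p_1(n)}x)\cdots f_k(T^{p_k(n)}x)
\end{equation}
converge in $L^2$, for every system $(X,\mu,T)$, all bounded $f_i$, and all
polynomials $p_i$ with integer coefficients. A sequence of signs $(c_n)$ is
\emph{normal} if
$$
\frac1N\sum_{n=1}^N\prod_{h\in F}c_{n+h}\longrightarrow0
$$
for every finite nonempty set $F$ of nonnegative integers. Normal sequences are
orthogonal to all nilsequences, so they satisfy the criterion. They also satisfy
the criterion of Bourgain, Furstenberg, Katznelson and Ornstein~\cite{BFKO} for
pointwise convergence of weighted Birkhoff averages.

\begin{theorem}[Normal Weights]\label{normal}\
\begin{enumerate}
\item[(i)] If $p_i(n)=a_in+b_i$ with distinct nonzero $a_i$, then for every
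normal sequence, every system and all bounded $f_i$, the averages
\eqref{weighted} tend to $0$ almost everywhere.
\item[(ii)] There exist a normal sequence $(c_n)$, an ergodic system
$(X,\mu,T)$ and a function $f\colon X\to\{-1,1\}$ such that, for almost every
$x$ and every polynomial $p$ with integer coefficients and degree at least $2$,
the averages
$$
\frac1N\sum_{n=1}^N c_n\,f(T^{p(n)}x)
$$
have upper limit $1$ and lower limit $-1$.
\end{enumerate}
\end{theorem}

Part (i) combines the martingale argument of Derrien and Lesigne~\cite{DL} with
Furstenberg's disjointness theorem~\cite{F}, and is included for contrast. The
new part is (ii). Almost every sequence of signs is a good pointwise weight for
\eqref{weighted}, by the quantitative criterion of Ter\"av\"ainen~\cite{T}, and
it has the same limiting correlations as the sequence in (ii). So once one
iterate is nonlinear, the limiting correlations of a weight do not determine
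whether it is good. See \cite{BK} for related work on Gowers uniformity and
pointwise convergence.

\section{proof of theorem \ref{main0}}

\subsection{}\label{tools}
Let $\g$ be the Lie algebra of $G$, of step $s$, with lower central series
$\g=\g_1\supset\dots\supset\g_{s+1}=0$. The coordinates of $G^{k+1}$ and
$\g^{k+1}$ are indexed by $0,\dots,k$. For $\eta\in\g$ we write
$\eta^\Delta=(\eta,\dots,\eta)$, and $G^\Delta$ is the diagonal subgroup of
$G^{k+1}$. Set
$$
g(r)=(\mathbf 1_G,g_1(r),\dots,g_k(r)).
$$
For $h\in G^{k+1}$, let $M(h)$ be the law of $(h_0x,\dots,h_kx)$ when $x$ has
law $\mu$. Since $G$ preserves $\mu$,
\begin{equation}\label{right}
M(hd)=M(h)\qquad\text{for every } d\in G^\Delta .
\end{equation}

If $I$ is countable, a \emph{coupling} on $X^I$ is a probability measure all of
whose marginals equal $\mu$. Convergence of couplings means convergence of the
integrals of products of finitely many bounded measurable functions, each
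depending on one coordinate. The couplings form a compact metrizable space.
Indeed, realize $X$ as a Borel subset of a compact metric space. As the marginals
are fixed, this topology is the weak-$*$ topology, by approximation in
$L^1(\mu)$.

We use two known results.

\begin{theorem}[Austin {\cite[Theorem 1.1]{A}}]\label{austin}
The couplings $\frac1U\int_0^UM(g(r))\,dr$ converge, as $U\to\infty$, to a
coupling $\lambda$ that is invariant under the subgroup of $G^{k+1}$ generated
by $G^\Delta$ and $g(\R)$.
\end{theorem}

The left side of \eqref{model} is $\int f_0\otimes\dots\otimes f_k\,d\lambda$.

\begin{theorem}[Walsh {\cite[Theorem 5.1]{W}}]\label{walsh}
Let $u_0,\dots,u_k$ be polynomial maps from $\Z^D$ to a nilpotent group of
measure preserving transformations of $(X,\mu)$, and let
$f_0,\dots,f_k\in L^\infty(\mu)$. Then the averages of $\prod_if_i\circ u_i(m)$
converge in $L^2(\mu)$ along every F\o lner sequence in $\Z^D$.
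\end{theorem}

By interlacing two F\o lner sequences, we see that the limit does not depend on
the sequence. Now let $\Phi\colon\R^D\to G^{k+1}$ be polynomial. For each
$v\in[0,1)^D$, Theorem~\ref{walsh} applies to $m\mapsto\Phi(m+v)$. Integrating
in $v$, we find a coupling $L(\Phi)$ such that
\begin{equation}\label{box}
\frac1{|B|}\int_BM(\Phi(y))\,dy\longrightarrow L(\Phi)
\end{equation}
as $B$ runs over boxes with integer vertices whose shortest side tends to
infinity.

\subsection{}
Let $H$ be the closed subgroup of $G^{k+1}$ generated by $G^\Delta$ and $g(\R)$.
It is connected, so $H=\exp\h$ for a subalgebra $\h\subset\g^{k+1}$ containing
the diagonal. The action of $G$ on $L^1(\mu)$ is strongly continuous, and
therefore $\lambda$ is invariant under all of $H$. Define
$$
\n=\{\xi\in\h\colon\xi_0=0\},\qquad \n_j=\n\cap\g_j^{k+1}.
$$
Then $\n$ is an ideal of $\h$, and $g(r)\in\exp\n$ for all $r$. If $\n=0$, all
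the $g_i$ are trivial and we can take $\Omega=X$ and $S_i=\mathrm{id}$. We
assume that $\n\neq0$.

Fix a basis of $\n$ adapted to the filtration $(\n_j)$. We write the coordinates
of $\xi\in\n$ in blocks $\xi^{(1)},\dots,\xi^{(s)}$, so that $\n_j$ is given by
$\xi^{(1)}=\dots=\xi^{(j-1)}=0$. For an integer $R\geq1$, put
$$
R_j=R^{(s+1)^j},\qquad
B_R=\{\xi\in\n\colon\|\xi^{(j)}\|_\infty\leq R_j\ \text{ for } j=1,\dots,s\}.
$$
We say that a polynomial map $\Psi\colon\n\to\n$ of degree at most $s$ is
\emph{triangular with factor $a$}, where $a$ is a nonzero integer, if
\begin{equation}\label{tri}
\Psi(\xi+\zeta)-\Psi(\xi)-a\zeta\in\n_{j+1}
\qquad\text{for all } j,\ \ \xi\in\n,\ \ \zeta\in\n_j .
\end{equation}

\begin{lemma}\label{push}
If $\Psi$ is triangular with factor $a$, then
$$
\frac1{|B_R|}\int_{B_R}M(\exp\Psi(\xi))\,d\xi\longrightarrow L(\exp|_{\n})
\qquad\text{as } R\to\infty .
$$
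\end{lemma}

\begin{proof}
By \eqref{tri},
$$
\Psi(\xi)^{(j)}=a\xi^{(j)}+Q_j(\xi^{(1)},\dots,\xi^{(j-1)}),
$$
where $Q_j$ is a polynomial of degree at most $s$. Thus $\Psi$ is a bijection
with constant Jacobian $a^{\dim\n}$. On $B_R$ we have $Q_j=O(R_{j-1}^s)=o(R_j)$,
with $R_0=R$. So $\Psi(B_R)$ has the same volume as $|a|B_R$ and is contained in
$(1+o(1))|a|B_R$. It follows that the image under $\Psi$ of the uniform measure
on $B_R$ is at total variation distance $o(1)$ from the uniform measure on
$|a|B_R$. We conclude by \eqref{box}.
\end{proof}

The next proposition says that averaging along the curve $g$ has the same effect
as averaging over the whole group $\exp\n$.

\begin{proposition}\label{same}
We have $L(\exp|_\n)=\lambda$.
\end{proposition}

\begin{proof}
Consider the polynomial map $\Phi(\xi,r)=\exp(\xi)g(r)$ on $\n\times\R$. Let
$\lambda_{R,U}$ be the average of $M\circ\Phi$ over $B_R\times[0,U]$, for
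integers $R$ and $U$. By \eqref{box}, $\lambda_{R,U}\to L(\Phi)$ as
$\min(R,U)\to\infty$. We compute the two iterated limits.

Fix $R$. Since $M(\Phi(\xi,r))=(\exp\xi)_*M(g(r))$, Theorem~\ref{austin} and
dominated convergence give
$$
\lim_{U\to\infty}\lambda_{R,U}
=\frac1{|B_R|}\int_{B_R}(\exp\xi)_*\lambda\,d\xi=\lambda .
$$
Hence $L(\Phi)=\lambda$.

Next fix $U$. For each $r$, the Baker--Campbell--Hausdorff formula writes
$\log\Phi(\xi,r)$ as $\xi+\log g(r)$ plus a combination of iterated brackets of
these two elements of $\n$. If $\xi$ changes by an element of $\n_j$, each
bracket changes by an element of $\n_{j+1}$. So $\xi\mapsto\log\Phi(\xi,r)$ is
triangular with factor $1$. By Lemma~\ref{push} and dominated convergence,
$\lambda_{R,U}\to L(\exp|_\n)$ as $R\to\infty$. Hence $L(\Phi)=L(\exp|_\n)$.
\end{proof}

\subsection{}
We now build the commuting transformations. The idea is that translations of the
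vector space $\g$ commute even when $G$ is not abelian.

Choose $x\in X$ with law $\mu$ and, independently, $\xi=(0,\xi_1,\dots,\xi_k)$
uniformly in $B_R$. Define a random field on $\Z^k$ by
\begin{equation}\label{field}
x_t=\exp(t_1\xi_1+\dots+t_k\xi_k)\,x,\qquad t\in\Z^k .
\end{equation}
Its law $P_R$ is a coupling on $X^{\Z^k}$. Let $e_1,\dots,e_k$ be the standard
basis of $\Z^k$.

\begin{proposition}\label{corner}
For every $t\in\Z^k$ and every integer $n\neq0$, the law of
$(x_t,x_{t+ne_1},\dots,x_{t+ne_k})$ under $P_R$ tends to $\lambda$ as
$R\to\infty$.
\end{proposition}

\begin{proof}
Write $\eta=\eta(\xi)=t_1\xi_1+\dots+t_k\xi_k\in\g$. Then
$x_{t+ne_i}=\exp(\eta+n\xi_i)x$ for $1\leq i\leq k$, and
$x_t=\exp(\eta+n\xi_0)x$ because $\xi_0=0$. So, given $\xi$, the tuple has law
$M(\exp(\eta^\Delta+n\xi))$. By \eqref{right} this equals $M(\exp\Psi(\xi))$,
where
$$
\Psi(\xi)=\log\bigl(\exp(\eta^\Delta+n\xi)\exp(-\eta^\Delta)\bigr).
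$$
Both $\eta^\Delta$ and $\xi$ belong to $\h$, and the zeroth coordinate of
$\Psi(\xi)$ vanishes. Thus $\Psi(\xi)\in\n$.

By the Baker--Campbell--Hausdorff formula, $\Psi(\xi)-n\xi$ is a fixed linear
combination of iterated brackets of $\eta^\Delta$ and $\xi$, of lengths between
$2$ and $s$. Since $\eta$ is linear in $\xi$, the map $\Psi$ is polynomial of
degree at most $s$. Suppose that $\xi$ changes by $\zeta\in\n_j$. Then $\eta$
changes by $\eta(\zeta)\in\g_j$, so each of these brackets changes by an element
of $\g_{j+1}^{k+1}$. Therefore
$$
\Psi(\xi+\zeta)-\Psi(\xi)-n\zeta\in\n\cap\g_{j+1}^{k+1}=\n_{j+1},
$$
and $\Psi$ is triangular with factor $n$. The claim follows from
Lemma~\ref{push} and Proposition~\ref{same}.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{main0}}]
Let $\Omega=X^{\Z^k}$, let $S_i$ be the shift by $e_i$, and let $\pi$ be the
coordinate at the origin. Denote by $\mathcal K$ the set of couplings on
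$\Omega$ under which $(x_t,x_{t+ne_1},\dots,x_{t+ne_k})$ has law $\lambda$ for
all $t$ and all $n\neq0$. This set is compact, convex and invariant under the
shifts. By Proposition~\ref{corner} it contains every limit point of $(P_R)$, so
it is not empty. Average one of its elements over the shifts by
$t\in\{1,\dots,N\}^k$ and take a limit point as $N\to\infty$. We obtain a shift
invariant $P\in\mathcal K$, and \eqref{model} is the defining property of
$\mathcal K$ at $t=0$.

For the last assertion, fix $f_0,\dots,f_k$. Let $u(r)$ be the inner integral on
the left side of \eqref{model}, and let $\ell$ be the limit. By
Theorem~\ref{walsh}, the limit
$\ell(\alpha)=\lim_N\frac1N\sum_{n=1}^Nu(\alpha n)$ exists for every $\alpha>0$.
For $0<a<b$,
$$
\int_a^b\ell(\alpha)\,d\alpha
=\lim_{N\to\infty}\frac1N\sum_{n=1}^N\frac1n\int_{an}^{bn}u(r)\,dr=(b-a)\ell .
$$
So $\ell(\alpha)=\ell$ for almost every $\alpha$. Using a countable family of
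functions that is $L^1$-dense in the unit ball of $L^\infty(\mu)$, we get a
single null set for all tuples.
\end{proof}

\subsection{}
It remains to deduce the recurrence bounds.

\begin{proof}[\textbf{Proof of Corollary \ref{rec}}]
By the multidimensional Szemer\'edi Theorem~\cite{FK}, there is an integer
$K=K(k,\delta)$ such that every subset of $\{1,\dots,K\}^k$ of density at least
$\delta/2$ contains a set $\{t,t+ne_1,\dots,t+ne_k\}$ with $n\geq1$. Put
$$
c(k,\delta)=\frac{\delta}{2K^{k+1}} .
$$

(a) Under $P$, the random set $\{t\in\{1,\dots,K\}^k\colon x_t\in A\}$ has
expected density at least $\delta$. So it has density at least $\delta/2$ with
probability at least $\delta/2$. There are at most $K^{k+1}$ pairs $(t,n)$, and
for each of them the configuration lies in the random set with probability
$\lambda(A^{k+1})$. Hence $\lambda(A^{k+1})\geq c(k,\delta)$.

(b) Apply (a) to the action of $\R\times G$ on $Y\times X$, the set $B\times A$,
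and the $k+1$ curves $(q(r),\mathbf 1_G)$ and $(0,g_i(r))$.

(c) Let $\R^k$ act on $X\times[0,1)^k$ by
$$
w\cdot(x,v)=\bigl(T_1^{\lfloor v_1+w_1\rfloor}\cdots
T_k^{\lfloor v_k+w_k\rfloor}x,\ \{v+w\}\bigr),
$$
where $\{\cdot\}$ is the coordinatewise fractional part. Let
$g_i(r)=p_i(r)e_i$ and $A'=A\times[0,\frac12)^k$. If $(x,v)$ and
$g_i(r)\cdot(x,v)$ both lie in $A'$, then
$|p_i(r)-\lfloor v_i+p_i(r)\rfloor|<\frac12$, and so $T_i^{[p_i(r)]}x\in A$.
Thus the measure in (c) is at least that of
$A'\cap\bigcap_ig_i(\alpha n)^{-1}A'$. Now use (a) and the last assertion of
Theorem~\ref{main0}.
\end{proof}

\section{proof of theorem \ref{normal}}

\subsection{}
We begin with linear iterates.

\begin{proof}[\textbf{Proof of Theorem \ref{normal}(i)}]
Assume that $|f_i|\leq1$ and $a_1<\dots<a_k$. If we replace $f_i$ by another
bounded function $f_i'$, then by Birkhoff's Theorem the upper limit of the
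absolute change in \eqref{weighted} has integral at most $\|f_i-f_i'\|_1$. So we
may approximate in $L^1$. In particular we can assume that the $f_i$ are
measurable with respect to a finite partition $\beta$. Let
$$
\mathcal F_j=\bigvee_{l\leq j}T^{-l}\beta,\qquad
\mathcal P=\bigcap_{j\in\Z}\mathcal F_j .
$$
The algebra $\mathcal P$ is the Pinsker factor of the process generated by
$\beta$. It is invariant and has zero entropy.

We replace $f_k$, then $f_{k-1}$, and so on, by their conditional expectations
on $\mathcal P$. Suppose that this has been done for $f_{i+1},\dots,f_k$. The
function $f_i-\E(f_i|\mathcal P)$ is an $L^1$ limit of finite sums of the
differences
$$
d_j=\E(f_i|\mathcal F_j)-\E(f_i|\mathcal F_{j-1}),\qquad j\leq0 .
$$
Fix $j$, and let $u_n$ be the $n$-th summand of \eqref{weighted} with $d_j$ in
place of $f_i$. Put $m=a_in+b_i+j$. For large $n$, all factors of $u_n$ other
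than the $i$-th are $\mathcal F_{m-1}$-measurable. So $u_n$ is
$\mathcal F_m$-measurable and $\E(u_n|\mathcal F_{m-1})=0$. Different $n$ give
different $m$. Thus the $u_n$ are bounded and eventually orthogonal, and their
averages tend to $0$ almost everywhere by Rajchman's strong law.

We may therefore assume that the $f_i$ are $\mathcal P$-measurable and, after
another approximation, that they take finitely many values. For almost every
$x$, each sequence $n\mapsto f_i(T^{a_in+b_i}x)$ is then generic for a process of
zero entropy. Any limit of the joint empirical measures of these sequences and of
$(c_n)$ is a joining of a zero entropy system with the uniform Bernoulli shift.
By \cite{F} it is the product joining, so the averages tend to $0$.
\end{proof}

\subsection{}
For the counterexample we need periodic sequences that look normal along every
translate of a nonlinear polynomial. Enumerate the polynomials with integer
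coefficients and degree at least $2$, and let $\mathcal Q_l$ consist of the
first $l$ of them.

\begin{lemma}\label{word}
Let $l,L\geq1$, and let $V\colon\Z\to\{-1,1\}$ have period $L$. There exist
$R\geq2$ and $\varepsilon\colon\Z/R\Z\to\{-1,1\}$ such that the sequence
$V'(y)=V(y)\,\varepsilon(\lfloor y/L\rfloor)$, which has period $q=LR$,
satisfies
\begin{equation}\label{corr}
\Bigl|\frac1q\sum_{n=0}^{q-1}\prod_{h\in F}V'(t+p(n+h))\Bigr|\leq\frac1l
\end{equation}
for all $t\in\Z$, all $p\in\mathcal Q_l$ and all nonempty
$F\subset\{0,\dots,l\}$.
\end{lemma}

\begin{proof}
Let $d$ be the largest degree in $\mathcal Q_l$. We take $R$ to be a large prime
and choose the signs $\varepsilon(b)$ independently and uniformly. Implied
constants depend only on $l$ and $L$. Since $\deg p\geq2$, the polynomials
$p(n+h)$ and $p(n+h)-p(n+h')$, for $0\leq h<h'\leq l$, are nonconstant modulo
$R$ when $R$ is large. Each of them takes any given value modulo $R$ on at most
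$d$ residue classes.

Fix $t$, $p$ and $F$, and put
$$
b_h(n)=\lfloor(t+p(n+h))/L\rfloor\bmod R .
$$
The equation $b_h(n)=b$ confines $p(n+h)$ to at most $L$ residues modulo $R$. So
it holds for a proportion at most $dL/R$ of the integers $0\leq n<q$. In the same
way, $b_h(n)=b_{h'}(n)$ confines $p(n+h)-p(n+h')$ to at most $2L$ residues, and
holds for a proportion at most $2dL/R$.

When the $b_h(n)$, $h\in F$, are distinct, the $n$-th term of \eqref{corr} has
expectation zero. The average therefore has expectation $O(1/R)$. Changing one
of the $R$ signs changes the average by $O(1/R)$. By the bounded differences
inequality, \eqref{corr} fails with probability at most $2e^{-\kappa R}$ for
large $R$, where $\kappa>0$ depends only on $l$ and $L$. As $t$ matters only
modulo $q$, there are $O(R)$ triples $(t,p,F)$, and a union bound finishes the
proof.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{normal}(ii)}]
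We proceed in four steps.

(1) \emph{Construction.} Fix any normal sequence $(c^0_n)$. By induction we
define periodic sequences $V_l$, with periods $q_l$, and integers $L_l$ and
$M_l$. At the same time we define $c_n$ on consecutive intervals $(a,b]$ with
$b\geq2a$. Start with $V_0=1$ and $q_0=M_0=1$.

At stage $l\geq1$, choose a multiple $L_l$ of $q_{l-1}$ with
$L_l\geq4^lM_{l-1}$. Apply Lemma~\ref{word} with $V=V_{l-1}$ and $L=L_l$, and
call the resulting sequence and period $V_l$ and $q_l$. On a first new interval,
whose right endpoint is at least $lq_l$, set $c_n=c^0_n$. Then, for each
$p\in\mathcal Q_l$, each $0\leq t<q_l$ and each sign $\sigma$, take a new
interval $(a,(l+1)a]$ and set on it
\begin{equation}\label{block}
c_n=\sigma\,V_l(t+p(n)).
\end{equation}
Finally, let $M_l\geq1$ be an upper bound for $|p(n)|$ over all
$p\in\mathcal Q_l$ and all $n$ for which $c_n$ has been defined so far.

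(2) \emph{The sequence $(c_n)$ is normal.} Fix $F$. Let $(a,b]$ be one of our
intervals and let $a<N\leq b$. We claim that
$$
\sum_{a<n\leq N}\prod_{h\in F}c_{n+h}=o(N)\qquad\text{as } a\to\infty,
$$
uniformly in $N$. On the first interval of a stage, this follows from the
normality of $(c_n^0)$. On the other intervals of stage $l$, the sequence
\eqref{block} has period $q_l\leq a/l$. For $l\geq\max F$, \eqref{corr} bounds
the sum by $N/l+q_l+O_F(1)$, which proves the claim. The endpoints of the
intervals grow at least geometrically, so the sum over $1\leq n\leq N$ is also
$o(N)$.

(3) \emph{The system.} Let $T$ be the shift on $X=\{-1,1\}^\Z$, and let
$f(x)=x_0$, so that $f(T^mx)=x_m$. Let $\mu_0$ be a weak-$*$ limit point of the
uniform measures on the periodic orbits of the points $V_l$. Denote by $E_l$ the
open and closed set of all $x$ for which there exist $t$ and a sign $\sigma$ with
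$$
x_m=\sigma\,V_l(t+m)\qquad\text{for all } |m|\leq M_l .
$$
If $l'>l$, then $V_{l'}$ agrees with $V_l$ or with $-V_l$ on each block
$[jL_{l+1},(j+1)L_{l+1})$. Hence
$$
\mu_0(X\setminus E_l)\leq\frac{2M_l+1}{L_{l+1}}\leq4^{-l}.
$$
By the Borel--Cantelli Lemma, $\mu_0$-almost every $x$ belongs to $E_l$ for all
large $l$. We choose an ergodic component $\mu$ of $\mu_0$ with the same
property.

(4) \emph{Divergence.} Let $x\in E_l$ and $p\in\mathcal Q_l$. By \eqref{block},
stage $l$ contains an interval $(a,(l+1)a]$ on which $c_nf(T^{p(n)}x)$ is
identically $1$, and another on which it is identically $-1$. At their right
endpoints the averages are at least $1-\frac2{l+1}$ and at most
$-1+\frac2{l+1}$, respectively. Letting $l\to\infty$ completes the proof.
\end{proof}

\end{document}
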